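\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\mC}{\mathbb C}
\newcommand{\mK}{\mathbb K}
\newcommand{\mP}{\mathbb P}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\Orb}{\mathfrak o}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A global Torelli theorem for Scorza quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Zucconi proved that a general even spin curve has a Scorza quartic. We treat all curves with an ineffective theta characteristic. Scorza's equations, read scheme-theoretically, always have a unique solution. We prove that this quartic determines the spin curve outside two explicit classes. For the first class, the curves $f_1(u)=f_2(v)$, we find all spin curves with the same quartic. For the second, of which we know no member, only finitely many spin curves can share the quartic.
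\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Subsections \ref{ss:spin} and \ref{ss:known} introduce the objects and describe earlier work. The results are stated in \ref{ss:exist} and \ref{ss:main}, and the method is outlined in \ref{ss:method}.

\subsection{Ineffective spin curves}\label{ss:spin}~

In this paper a \emph{spin curve} $(C,\theta)$ is a smooth complex projective curve of genus $g\ge2$ with a theta characteristic such that $h^0(\theta)=0$. Put $V=H^0(K_C)^*=H^1(\sO_C)$. A point of $C$ with a local coordinate gives a vector of $V$, denoted by the same letter.

The system $|\theta+x|$ has a single member $I(x)$. These divisors are the fibres of the \emph{Scorza correspondence} $I\subset C\times C$, a symmetric and possibly non-reduced divisor disjoint from the diagonal $\Delta$. We write $p_1,p_2$ for its projections and $\tau$ for its involution. For $(x,y)\in I$, the divisor $I(x)-y+I(y)-x$ is cut out by a linear form $h_{xy}\in V^*$, called a \emph{face}.

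We regard $I$ as a graph with vertex set $C$, and write $x\sim y$ for $(x,y)\in I$. Its connected components are the \emph{orbits}. The orbits of very general points are isomorphic graphs, so we may speak of the \emph{generic orbit}.

\subsection{Scorza quartics}\label{ss:known}~

We view a quartic $F\in S^4V^*$ as a symmetric four-linear form, and write $F(u,v)$ for the quadratic form $F(u,v,\cdot,\cdot)$. Scorza's condition is
\begin{equation}\label{eq:S}
F(x,y)\in\mC\,h_{xy}^2\qquad\text{for all }(x,y)\in I .
\end{equation}
Dolgachev and Kanev \cite[\S9]{DK} constructed such a quartic under three transversality assumptions (A1)--(A3). The first of them says that a general face comes from only one unordered pair $\{x,y\}$. The main theorem of Takagi and Zucconi \cite{TZ} is that these assumptions hold for a general spin curve.

Farkas and Izadi \cite{FI} identified the quartic of a general spin curve with the fourth Taylor term of the logarithm of the theta function. Cottone and Russo \cite{CR1,CR2} showed that this term solves \eqref{eq:S} for every spin curve. They also showed that it is the only solution if $C$ is non-hyperelliptic and $I$ is reduced, and that it is smooth in general. In genus three the quartic determines a general spin curve, by a theorem of Scorza \cite[Theorem 7.8]{DK}.

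\subsection{Existence and uniqueness}\label{ss:exist}~

All assumptions can be dropped if \eqref{eq:S} is imposed on the scheme $I$.

\begin{thm}[=Theorem \ref{thm:unique} and Proposition \ref{prop:example}]
For every spin curve, condition \eqref{eq:S} on the scheme $I$ has a one-dimensional space of solutions. There is a spin curve for which this fails if the condition is imposed only at closed points.
\end{thm}

We call a generator the \emph{Scorza quartic}. It agrees with the quartic of \cite{DK,TZ} whenever that is defined.

\subsection{Recovering the spin curve}\label{ss:main}~

\begin{defn}\label{def:sep}
Let $f_1,f_2\colon\mP^1\to\mP^1$ have degrees $m_1\ge3$, $m_2\ge2$ and no common critical value. Let $C(f_1,f_2)$ be the curve $\{f_1(u)=f_2(v)\}\subset\mP^1\times\mP^1$ with $\theta=\sO(m_1-1,-1)$. It is a spin curve of genus $(m_1-1)(m_2-1)$. We call such spin curves \emph{separated}.
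\end{defn}

The case $m_2=2$ gives exactly the hyperelliptic spin curves. In prime genus there are no others.

\begin{defn}
A spin curve is \emph{twisted} if all of the following hold:
\begin{enumerate}[(a)]
\item its generic orbit $\Orb$ is finite;
\item $\Orb$ contains an odd cycle;
\item there is a line bundle $H$ on $C$ with $H^2\cong\sO_C(\Orb)$ and $p_1^*H\cong p_2^*H$ on $I_{\rm red}$.
\end{enumerate}
\end{defn}

Our main result has no assumption of generality, smoothness or reducedness.

\begin{thm}\label{thm:main}
Let $(C,\theta)$ be a spin curve with Scorza quartic $F$.
\begin{enumerate}[$(1)$]
\item Suppose that $(C,\theta)$ is neither separated nor twisted. Then every projective equivalence from the Scorza quartic of a spin curve $(C',\theta')$ to $F$ is induced by an isomorphism $(C',\theta')\cong(C,\theta)$. In particular $\operatorname{Aut}(C,\theta)$ is the group of projective automorphisms of $F$.
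\item Suppose that $(C,\theta)=C(f_1,f_2)$. Then the spin curves whose quartic is projectively equivalent to $F$ are exactly the smooth curves $C(\gamma f_1,f_2)$, $\gamma\in\mathrm{PGL}_2$. They have $3-c$ moduli, where $c\le2$ counts the $f_i$ with only two ramification points.
\item Suppose that $(C,\theta)$ is twisted and not separated. Then only finitely many spin curves have a quartic projectively equivalent to $F$.
\end{enumerate}
\end{thm}

Thus, whenever the generic orbit is infinite, or bipartite, or of odd cardinality, the quartic determines the spin curve if and only if the curve is not separated. Separated curves violate (A1), so (1) covers every untwisted curve satisfying the assumptions of \cite{DK}.

One would like the conclusion of (1) for all non-separated curves, and we fall short of this. We know no twisted spin curve, but we have not proved that none exists, nor that the finite sets in (3) are single points.

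\begin{rem}
Both exceptional classes have finite orbits, whereas a very general spin curve has infinite ones. Indeed, near a general point of the theta-null divisor, $I$ converges to $2\Delta$ plus the trace curve of the pencil $|\theta|$ (see \cite[\S1]{FI}). Near a general point of $\Delta$, the nearby curves $I$ therefore contain the graph of a fixed-point-free map tending to the identity. Hence no bound on the size of orbits holds on a dense open set of the moduli space.
\end{rem}

\subsection{Method}\label{ss:method}~

Suppose that $C$ and $C'$ have the same quartic. A point $a\in C'$ defines a divisor $Z_a=\{h_{xy}(a)=0\}$ on $I$. When $a\in C$, this divisor splits into two halves whose classes move with $a$. This reflects the reducibility of intersections of translates of the theta divisor, on which Weil \cite{W} based his proof of Torelli's theorem.

We prove a converse: a suitable moving splitting of $Z_a$ identifies the two polarized Jacobians (\ref{ss:split}). A splitting with constant classes instead deforms a generic orbit off the curve, which is possible only for separated curves (\ref{ss:def}). Finally, the combinatorics of orbits produces a splitting unless $C$ is twisted. Throughout we use the Szeg\H o kernel, as in \cite{Fay,FI}.

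\section{Preliminaries}

\subsection{The Szeg\H o kernel and polars}~

As $\theta\boxtimes\theta$ has no cohomology, $(\theta\boxtimes\theta)(\Delta)$ has a unique section $S(x,y)=(x-y)^{-1}+\cdots$. It is skew-symmetric, and its zero divisor is $I$. Put $L=(\theta\boxtimes\theta)|_I$ and
\[
h_{xy}(z)=S(x,z)S(y,z).
\]
The residues at $z=x$ and $z=y$ are $\pm S(x,y)$, so they vanish on the scheme $I$. Thus every $v\in V$ gives a $\tau$-invariant section $h(v)\in H^0(I,L)$. With $S_{ij}=S(x_i,x_j)$, set
\begin{equation}\label{eq:F}
F=S_{12}S_{23}S_{34}S_{41}+S_{12}S_{24}S_{43}S_{31}+S_{13}S_{32}S_{24}S_{41}.
\end{equation}
Up to a constant, this is the familiar expression for the fourth logarithmic derivative of the theta function that follows from Fay's identities. It is a symmetric section of $K_C^{\boxtimes4}$ with at most simple poles on the diagonals. Symmetry excludes such poles, so $F\in S^4V^*$. Setting $S_{12}=0$ gives
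\begin{equation}\label{eq:polar}
F(x,y,u,v)=h_{xy}(u)\,h_{xy}(v)\quad\text{on the scheme }I .
\end{equation}
For an effective divisor $B$, write $\langle B\rangle=H^0(K_C-B)^\perp\subset V$.

\begin{lem}\label{lem:polar}
Let $x\in C$.
\begin{enumerate}[$(1)$]
\item The maps $\omega\mapsto\omega|_{I(x)}$ on $V^*$ and $v\mapsto h(v)|_{I(x)}$ on $V$ are isomorphisms. Summing residues over $y\in I(x)$, we have
\[
\omega(v)=-\Res\frac{\omega(y)h_{xy}(v)}{S(x,y)},\qquad
F(x,u,v,w)=-\Res\frac{h(u)h(v)h(w)}{S(x,y)}.
\]
\item The submodules of $L|_{I(x)}$ correspond to the spaces $\langle B\rangle$ with $B\le I(x)$. The kernel of $F(x,v)$ is $\langle B\rangle$, where $B$ is the largest subdivisor of $I(x)$ on which $h(v)$ vanishes.
\item $F(x,v)$ has rank one if and only if $[v]$ is the image of a point of $I(x)$. Moreover $\det F(x,\cdot)$ is proportional to $\prod_{y\in I(x)}h_{xy}$, taken with multiplicities.
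\end{enumerate}
\end{lem}

\begin{proof}
The first map is injective because $h^0(\theta-x)=0$. For $v=z$ a general point of $C$, the first formula is the residue theorem, the only other pole being $y=z$. It follows for all $v$ by linearity, so the second map is injective. The second formula follows from the first and \eqref{eq:polar}.

By the first formula and a dimension count, $v\in\langle B\rangle$ exactly when $h(v)$ vanishes on $I(x)-B$. Also $F(x,v,u,\cdot)=0$ exactly when $h(v)h(u)=0$ on $I(x)$. This gives (2) and the rank statement. By (1), the determinant is a constant multiple of the norm of $h(v)$.
\end{proof}

If $I(x)$ is reduced, its points form a basis of $V$, and the faces $h_{xy}$ form the dual basis up to scalars. By (3), a non-hyperelliptic canonical curve and $F$ together determine $\theta$.

\begin{lem}\label{lem:cliff}
Let $C$ be non-hyperelliptic, $x\sim y$ and $I(x)\cap I(y)=\emptyset$. If $B\le I(x)$ and $B'\le I(y)$ have the same span, then $\deg B=0$ or $\deg B\ge g-1$.

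In particular, if $I(x)$ and $I(y)$ are reduced, an endomorphism of $h_{xy}^\perp$ that is diagonal in both bases $I(x)-y$ and $I(y)-x$ is a scalar.
\end{lem}

\begin{proof}
Put $d=\deg B$. The divisor $B+B'$ has degree $2d$, with $h^1=g-d$ and $h^0=d+1$. Apply Clifford's theorem. For the last assertion, apply the first to an eigenspace.
\end{proof}

\subsection{Cohomology of the Scorza correspondence}~

Lemma \ref{lem:polar} (1) trivializes $p_{1*}L$ and $p_{1*}p_2^*K_C$. Hence
\begin{equation}\label{eq:H0}
H^0(I,L)=h(V),\qquad H^0(I,L^2)=V^*\otimes V^* .
\end{equation}

\begin{lem}\label{lem:pic}
We have $H^0(\sO_I)=\mC$, and $\Pic^0(C)^2\to\Pic(I)$ is a closed embedding.
\end{lem}

\begin{proof}
Let $\sP\in\Pic^0(C\times C)$. The sheaf $\sP(-I)$ is the kernel of the restriction of $\sP\otimes(\theta\boxtimes\theta)^{-1}$ to $\Delta$. The K\"unneth formula gives $H^0=H^1=0$ for it. So $H^0(\sP)=H^0(\sP|_I)$, and both claims follow.
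\end{proof}

We write $V\oplus V=p_1^*V+p_2^*V\subset H^1(\sO_I)$. For $\zeta\in H^1(\sO_I)$ and $v\in V$, put $\hat\zeta(v)=h(v)\zeta\in H^1(I,L)$. As $\omega_I=L^3$, this group is $V\otimes V$ by \eqref{eq:H0}. Explicitly, $\hat\zeta(v)(\omega,\omega')$ is the pairing of $\zeta$ with the Poincar\'e residue of
\[
h(v)\,\omega(x)\wedge\omega'(y)/S(x,y).
\]
Applying $\tau$ to this form exchanges $\omega$ and $\omega'$. Lemma \ref{lem:polar} (1) computes its trace under $p_1$, and hence under $p_2$. With a suitable overall sign we get
\begin{equation}\label{eq:hat}
\hat\zeta(v)=u\otimes v+v\otimes w\qquad\text{for }\zeta=p_1^*u+p_2^*w .
\end{equation}

\subsection{Generic orbits}\label{ss:generic}~

Fix a countable algebraically closed field $k\subset\mC$ over which the data under discussion are defined. A point of a curve is \emph{generic} if it is not defined over $k$. All generic points are conjugate under $\operatorname{Aut}(\mC/k)$.

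Let $a$ be generic, let $\mK\subset\mC$ be the algebraic closure of $k(a)$, and let $s$ be a local coordinate centred at $a$. Each element of $\mK$ is the value at $a$ of a unique germ of an algebraic function over $k$. Thus every object $X$ defined over $\mK$ moves in a holomorphic family $X(s)$, and algebraic relations among such objects persist. For a generic $\mK$-point $x$ we use $s$ as the local coordinate, through $x(s)$.

Put $n(x,y)=\operatorname{ord}_yS(x,\cdot)$, so that $n(x,x)=-1$. At a generic edge $xy$, the scheme $I$ is given by $(s-s')^{n(x,y)}=0$. In particular $n$ is symmetric on generic orbits.

For a divisor $E$ on $C$, write $E\boxplus E=p_1^*E+p_2^*E$.

\begin{lem}\label{lem:pot}
Suppose that $h(v)^2=\Omega\boxtimes\Omega$ on $I$, where $\Omega$ is a nonzero rational $1$-form. Let $N=\frac12\dv\Omega$, viewed as a function $C\to\frac12\mZ$. Let $\Orb$ be an orbit such that at each edge $xy$ the scheme $I$ is given by $(\xi-\eta)^m=0$, where $m=n(x,y)$ and $\xi,\eta$ are local coordinates at $x,y$. Then the following hold at these edges.
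\begin{enumerate}[$(1)$]
\item $N(x)+N(y)\in\mZ_{\ge0}$, and $h(v)$ is a unit times $\xi^{N(x)+N(y)}(\eta/\xi)^{N(y)}$.
\item Either $N(x),N(y)\in\mZ_{\ge0}$, or $N(x)+N(y)\ge m-1$.
\item If $N(\Orb)\subset\mZ_{\ge0}$, then $N=0$ on $\Orb$.
\end{enumerate}
\end{lem}

\begin{proof}
After inverting $\xi$ the local ring is Artinian and $\eta/\xi$ is unipotent. Taking square roots gives (1). Put $d=N(x)+N(y)$ and expand in powers of $\eta-\xi$. If $d<m-1$, regularity of $h(v)$ forces $\binom{N(y)}{d+1}=0$, so $N(y)\in\{0,\dots,d\}$. This is (2). In (3), if $N(x)>0$, then $h(v)$ vanishes on the scheme $I(x)$, which forces $v=0$.
\end{proof}

Lemmas \ref{lem:polar} and \ref{lem:pot} remain valid over algebraically closed extensions of $\mC$. We shall often use the fact that a function on a connected graph with an odd cycle is determined by its sums over the edges.

\section{Existence and uniqueness of the Scorza quartic}

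\subsection{The scheme-theoretic condition}

\begin{thm}\label{thm:unique}
Let $G\in S^4V^*$. The section $G(x,y)$ of $S^2V^*\otimes L^2$ lies in the line subbundle generated by $h^2$ if and only if $G$ is a multiple of the nonzero quartic \eqref{eq:F}.
\end{thm}

\begin{proof}
By \eqref{eq:polar}, $F$ is a nonzero solution. Any solution has $G(x,y)=c\,h^2$ with $c\in H^0(\sO_I)=\mC$. Then $(G-cF)(\cdot,\cdot,u,v)$ vanishes on $I$ for all $u,v$, so it is zero by \eqref{eq:H0}.
\end{proof}

If $I$ is reduced, it suffices to check the condition at general points.

\subsection{The pointwise condition}~

The next example is modelled on Kanev's correspondences \cite{K} and on non-special divisors on abelian covers, as in \cite{KZ}.

\begin{prop}\label{prop:example}
There is a spin curve of genus $129$ for which \eqref{eq:S}, imposed at closed points, has linearly independent solutions.
\end{prop}

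\begin{proof}
Let $t\colon C\to\mP^1$ be the $(\mZ/2)^6$-cover $u_i^2=(t-\alpha_i)/(t-\beta_i)$, with twelve distinct branch points. Put $M=t^*\sO(1)$ and $H_i=u_i^*\sO(1)$. Then $2H_i=M$ and $K_C=4M$. So $\theta=\sum H_i-M$ is a theta characteristic. It is ineffective because $t_*\theta=\sO(-1)^{64}$.

Let $|\gamma|$ be the number of signs changed by $\gamma\in(\mZ/2)^6$. For general $x$, the divisor
\[
\sum_i\{u_i=-u_i(x)\}-t^*t(x)+x=\sum_{\gamma\ne1}(|\gamma|-1)\,\gamma x
\]
is effective of class $\theta+x$. Hence $I_{\rm red}\subset\{t(x)=t(y)\}$.

Choose independent sections $\phi_1,\dots,\phi_4$ in the eight-dimensional space $H^0(M)$. Then $G=\det(\phi_i(x_j))\prod_{i<j}(t(x_i)-t(x_j))$ is a nonzero symmetric section of $K_C^{\boxtimes4}$. It satisfies $G(x,y)=0$ at all closed points of $I$, whereas $F(x,y)\ne0$.
\end{proof}

\section{Separated spin curves}

\subsection{Their Scorza quartics}~

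Let $C$ be as in Definition \ref{def:sep}. On $C$ we have $\sO(m_1,0)\cong\sO(0,m_2)$, so $2\theta=\sO(m_1-2,m_2-2)=K_C$. The bundles $\sO(m_1-1,-1)$ and $\sO(-1,-1-m_2)$ on $\mP^1\times\mP^1$ have no cohomology, so $h^0(\theta)=0$.

A general fibre of $f_1(u)\colon C\to\mP^1$ is an $m_1\times m_2$ grid. Deleting the row and the column of a point $x$ leaves a divisor of class $\theta+x$, which is therefore $I(x)$. So $I$ is reduced and the grid is an orbit. The face $h_{xy}$ is the product of the equations of the rows and columns containing neither $x$ nor $y$.

An ineffective theta characteristic on a hyperelliptic curve corresponds to an equation $w^2=P(u)Q(u)$ with $\deg P=\deg Q=g+1$ \cite[Chapter IIIa]{M}. This spin curve is $C(P/Q,v^2)$.

Let $f$ have degree $m\ge3$. Put $V_f=H^0(\sO_{\mP^1}(m-2))^*$, and embed $\mP^1$ in $\mP(V_f)$. Let $F_f$ be the Scorza quartic of $C(f,f_2)$ for some $f_2$ of degree two. For a general fibre $\{u_1,\dots,u_m\}$ of $f$, the form $F_f(u_i,u_j)$ is a nonzero multiple of $h_{ij}^2$, where $h_{ij}=\prod_{l\ne i,j}(u-u_l)$. By Theorem \ref{thm:unique}, $F_f$ depends up to a scalar only on the pencil of fibres of $f$. For $m=2$, let $F_f$ be any nonzero quartic on the line $V_f$.

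Part (1) of the next lemma is \cite[Proposition 3.3]{CR1}.

\begin{lem}\label{lem:hyp}
Let $m\ge3$.
\begin{enumerate}[$(1)$]
\item $F_f\colon S^2V_f\to S^2V_f^*$ is an isomorphism.
\item Suppose that $F_f(a,b)=\ell^2\ne0$ and that $\ell$ vanishes at a point $u_1$ of a general fibre. Then $[a]$ and $[b]$ are distinct points of that fibre.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials $e_i=\prod_{l\ne i}(u-u_l)$ are independent, and $h_{ij}$ is proportional to $e_i-e_j$. So the $\binom m2$ quadratic forms $h_{ij}^2$ are independent. This proves (1).

In (2) we have $h_{1j}(a)h_{1j}(b)=0$ for all $j$. Thus $a$ and $b$ have disjoint supports $A$ and $B$ in the basis $u_2,\dots,u_m$. Up to a nonzero factor, $\ell(u_i)\ell(u_j)=h_{ij}(a)h_{ij}(b)$. This is nonzero for $i\in A$, $j\in B$. It is zero for distinct $i,j$ both in $A$ or both in $B$. Hence $|A|=|B|=1$.
\end{proof}

\begin{prop}\label{prop:sep}
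Theorem \ref{thm:main} $(2)$ holds.
\end{prop}

\begin{proof}
We have $V=V_1\otimes V_2$ with $V_i=V_{f_i}$. The description of the faces and Theorem \ref{thm:unique} give $F=F_{f_1}\otimes F_{f_2}$. This is unchanged when $f_1$ is replaced by $\gamma f_1$.

Conversely, let $C'$ have the quartic $F$, and let $ab$ be a generic edge of $C'$, with $F(a,b)=\ell^2$. The map $F$ is the projection $S^2V\to S^2V_1\otimes S^2V_2$ followed by an isomorphism onto $S^2V_1^*\otimes S^2V_2^*$. So $\ell^2$ has no component in $\wedge^2V_1^*\otimes\wedge^2V_2^*$, that is, $\ell=\ell_1\otimes\ell_2$. As polynomials on $V_1^*\times V_2^*$ we then have $ab=F_{f_1}^{-1}(\ell_1^2)\cdot F_{f_2}^{-1}(\ell_2^2)$. Unique factorization gives
\[
a=a_1\otimes a_2,\qquad b=b_1\otimes b_2,\qquad F_{f_i}(a_i,b_i)=\ell_i^2 .
\]
Let $m_i\ge3$. As $C'$ spans $V$, the point $[a_i]$ is not defined over $k$. So $\ell_i$ has a generic root. By Lemma \ref{lem:hyp}, $[a_i]$ and $[b_i]$ are generic points of $\mP^1$ in one fibre of $f_i$.

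If $m_2=2$, then $C'$ is hyperelliptic, and its pencil $P/Q$ is that of $f_1$. This is the assertion.

If $m_2\ge3$, the canonical image of $C'$ lies in $\mP^1\times\mP^1$. By Lemma \ref{lem:polar} (3) it contains the whole grid through each of its generic points. It is therefore the preimage under $f_1\times f_2$ of a curve of some bidegree $(d_1,d_2)$ with $d_i\ge1$. Its degree is
\[
d_1m_1(m_2-2)+d_2m_2(m_1-2)\ge2g-2 .
\]
Hence $d_1=d_2=1$, and $C'=C(\gamma f_1,f_2)$ as a spin curve.

It remains to count moduli. We have $m_2\theta=\sO(g-1,0)$ and $m_1\theta=\sO(0,g-1)$. Both rulings cut complete pencils, since a row or column minus a point lies in some $I(x)$. So the spin curve determines its two projections up to finitely many choices and automorphisms of $\mP^1$. Its equation, a tensor of rank two, then determines the pencils of $f_1$ and $f_2$.

Up to finite ambiguity, the isomorphism classes are thus the orbits of $G_1\times G_2$, where $G_i\subset\mathrm{PGL}_2$ preserves the pencil of $f_i$. Stabilizers are finite because $g\ge2$. The group $G_i$ has dimension one if $f_i$ has only two ramification points, and is finite otherwise.
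\end{proof}

\subsection{Deformations of a generic orbit}\label{ss:def}

\begin{prop}\label{prop:def}
Let $C$ be non-hyperelliptic and let $\Orb$ be a generic orbit. Suppose that there are holomorphic germs $v_a(s,\epsilon)\in V$, for $a\in\Orb$, such that:
\begin{enumerate}[\rm(i)]
\item $v_a(s,0)=a(s)$, and $[v_a(0,\epsilon)]\notin C$ for small $\epsilon\ne0$;
\item for each edge $ab$ there is a germ $\ell_{ab}(s,\epsilon)\in V^*$ with
\[
F(v_a(0,\epsilon),v_b(s,\epsilon))\equiv\ell_{ab}^2\pmod{s^{n(a,b)}} .
\]
\end{enumerate}
Then $(C,\theta)$ is separated.
\end{prop}

\begin{proof}
We work over the field $\mathbb L$ of convergent Puiseux series in $\epsilon$. Unless $s$ is displayed, $v_a$ and $\ell_{ab}$ are taken at $s=0$. A \emph{colour} is a series $\lambda$ vanishing at $\epsilon=0$. For each colour, the points $x(\lambda)$ with $x\in\Orb$ form an orbit of $C(\mathbb L)$ to which Lemma \ref{lem:pot} applies.

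\emph{Step 1: every edge lies in a triangle.} The maps $u\mapsto(\ell_{ab}(s)(u))_b$ and $\omega\mapsto(\omega(v_b(s)))_b$ identify $V_{\mathbb L}$ and $V^*_{\mathbb L}$ with $\prod_{b\sim a}\mathbb L[s]/(s^{n(a,b)})$, because they are isomorphisms at $\epsilon=0$. By (ii), the kernel of any form $F(u,v_a)$ corresponds to an ideal of this algebra. On the other hand, $\ker F(x(\lambda),v_a)=\langle B(\lambda)\rangle$ for some $B\le I(x)$.

Letting $\epsilon\to0$ gives $\langle B\rangle=\langle B'\rangle$, where $B'\le I(a)$ corresponds to that ideal. This equality persists by \ref{ss:generic}, so
\begin{equation}\label{eq:ker}
\ker F(x(\lambda),v_a)=\langle B(\lambda)\rangle=\langle B'(\lambda)\rangle .
\end{equation}
By (i) and Lemma \ref{lem:polar} (3), $\deg B\le g-2$. If $x\sim a$, then $\det F(x(s),v_a)$ vanishes at $s=\epsilon=0$, so $B\ne0$ for some colour. Lemma \ref{lem:cliff} now shows that $I(x)$ meets $I(a)$.

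\emph{Step 2: decomposition of $n$.} Choose a triangle $abc$ and put $\Omega_a=\ell_{ab}\ell_{ac}/\ell_{bc}$. By \eqref{eq:polar} we have $h(v_a)h(v_b)=\ell_{ab}\boxtimes\ell_{ab}$, and so $h(v_a)^2=\Omega_a\boxtimes\Omega_a$. Write
\[
N_a=\tfrac12\dv\Omega_a=\sum_{x\in\Orb}\sum_\lambda n_\lambda(x,a)\,x(\lambda).
\]
As $\Omega_a$ specializes to a multiple of $S(a,\cdot)^2$, we have
\begin{equation}\label{eq:sum}
\sum_\lambda n_\lambda(x,a)=n(x,a).
\end{equation}
The divisors $\dv\ell_{ab}$ and $N_a+N_b$ have the same sums over edges, so they are equal. Thus, for edges $xy$ and $ab$, both $n_\lambda(x,a)+n_\lambda(y,a)$ and $n_\lambda(x,a)+n_\lambda(x,b)$ lie in $\mZ_{\ge0}$.

We claim:
\begin{equation}\label{eq:common}
\text{if $n_\lambda(y,a)<0$, then $y$ and $a$ have a common neighbour.}
\end{equation}
Indeed, take a triangle $yxw$. Then $n_\lambda(x,a)+n_\lambda(w,a)>0$. Summing over colours gives $n(x,a)+n(w,a)>0$, so $x\sim a$ or $w\sim a$.

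Suppose that $n_\lambda(\cdot,a)$ vanishes on $I(a)$. It is then integral, and non-negative by \eqref{eq:common}. So it vanishes identically by Lemma \ref{lem:pot} (3).

At least two colours occur in $N_a$. Otherwise \eqref{eq:sum} gives $N_a=I(a(\lambda))-a(\lambda)$. Then $h(v_a)$ and $h(a(\lambda))$ have the same divisor, contrary to (i).

\emph{Step 3: $I$ is reduced and there are two colours.} Choose $\lambda$ with $n_\lambda(a,a)<0$. For $y\sim a$, Lemma \ref{lem:pot} (2) gives
\[
n_\lambda(a,a)+n_\lambda(y,a)\ge n(a,y)-1 .
\]
The right side is the sum over all colours. So $n_\mu(a,a)+n_\mu(y,a)=0$ for every $\mu\ne\lambda$ and every $y\sim a$. If some edge $ay$ were multiple, Lemma \ref{lem:pot} (2) would give $n_\mu(a,a)=0$ for all $\mu\neq\lambda$. Only one colour would then occur. Hence $I$ is reduced.

Now each $n_\mu(\cdot,a)$ is constant on $I(a)$, with value $-n_\mu(a,a)$. These values lie in $\frac12\mZ$, are non-negative by Step 1, and add up to one. So exactly two colours $\lambda_1,\lambda_2$ occur, both with value $\frac12$. The corresponding functions $n_1,n_2$ take values in $\frac12+\mZ$, so $\Orb$ is finite. The two colours do not depend on $a$, because $N_a+N_b$ is integral.

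If $n_i(y,a)\le-\frac32$, a triangle $yxw$ gives $n(x,a)+n(w,a)\ge3$, which is impossible. If $n_i(x,a)\ge\frac32$, then $v_a$ lies on all faces at $x(\lambda_i)$, which is also impossible. Thus $n_i=\pm\frac12$. Put $D_i(a)=\{x:n_i(x,a)=-\frac12\}$. Then
\begin{equation}\label{eq:cross}
D_1(a)\cap D_2(a)=\{a\},\qquad I(a)=\Orb\setminus(D_1(a)\cup D_2(a)).
\end{equation}
Moreover $D_i(a)$ contains no edge, and it is disjoint from $D_i(b)$ for $b\sim a$.

\emph{Step 4: the sets $D_i(a)$ partition $\Orb$.} For $x\notin D_i(a)$ and $\lambda=\lambda_i$, the divisors in \eqref{eq:ker} are
\[
B=\{y\sim x:y\notin D_i(a)\},\qquad B'=\{b\sim a:x\notin D_i(b)\},
\]
and the kernel contains $v_b$ for $b\in B'$. Comparing degrees gives
\[
|I(x)\cap D_i(a)|=|\{b\sim a:x\in D_i(b)\}| .
\]
For $x\in D_i(a)$ both sides are zero. Summing over $x$ gives $g|D_i(a)|=\sum_{b\sim a}|D_i(b)|$. By the maximum principle, $|D_i(a)|$ does not depend on $a$.

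Let $w\in D_i(c)$ and $x\in D_i(w)$, and suppose $x\notin D_i(c)$. By \eqref{eq:common}, $w$ and $c$ have a common neighbour $a$. Then $x\notin D_i(a)$, $c\in B'$ and $w\notin B'$. So \eqref{eq:ker} gives $h_{a(\lambda_i)w(\lambda_i)}(v_c)=0$. But the order of $h(v_c)$ at this edge is $n_i(a,c)+n_i(w,c)=0$. This contradiction shows that $D_i(w)\subset D_i(c)$, and the two sets are equal.

\emph{Step 5: the grid.} Call the sets $D_1(a)$ rows and the sets $D_2(a)$ columns. Each has at least two points, because $\deg B\le g-2$. By \eqref{eq:cross}, $\theta$ is the class of $\Orb-D_1(a)-D_2(a)$ for every $a$. So two rows meeting a common column are linearly equivalent, and likewise for columns. In particular each row moves, and so lies in no $I(x)$. By \eqref{eq:cross}, each row therefore meets each column, in exactly one point.

Let there be $m_1$ rows and $m_2$ columns, so that $g=(m_1-1)(m_2-1)$. A row or column minus a point lies in some $I(x)$. Hence the rows and the columns are fibres of two complete pencils. The resulting map $C\to\mP^1\times\mP^1$ is birational onto its image, since a row and a column meet once. The image has arithmetic genus $g$, so the map is an embedding.

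The equation of $C$ vanishes on a grid $\{P_1(u)=P_2(v)=0\}$ with $\deg P_i=m_i$. It therefore has the form $P_1(u)Q_2(v)-Q_1(u)P_2(v)$. Finally $\theta=\sO(m_1-1,-1)$, so $(C,\theta)$ is separated.
\end{proof}

\section{The Torelli theorem}

In this section $(C,\theta)$ and $(C',\theta')$ are non-hyperelliptic, and their spaces $V$ are identified so that their quartics are proportional. Primes refer to $C'$. Let $\Orb'$ be a generic orbit of $C'$. For $a\in\Orb'$ put
\[
Z_a=\dv h(a)\subset I .
\]
A face defined over $k$ cannot contain $a$. So $Z_a$ is a Cartier divisor supported on generic edges. For an edge $ab$ of $\Orb'$, let $E_{ab}$ be the divisor cut on $C$ by the face $h'_{ab}$. Applying \eqref{eq:polar} to both curves gives
\begin{equation}\label{eq:basic}
Z_a+Z_b=E_{ab}\boxplus E_{ab}.
\end{equation}
This also holds for the pair $(a(s),b(s'))$, as an identity of relative divisors modulo $(s-s')^{n'(a,b)}$.

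For a Cartier divisor $Y$ on $I$ defined over $\mK$, let $\dot Y\in H^1(\sO_I)$ be the derivative of the class of $Y(s)$. If $Y$ is effective, its equation deforms with it and so annihilates $\dot Y$.

\subsection{Splittings}\label{ss:split}

\begin{prop}\label{prop:split}
Let $Z_a=Y_1+Y_2$, where the $Y_i$ are effective Cartier divisors over $\mK$ and $\dot Y_1\in V\oplus V$. If $C\ne C'$ in $\mP(V)$, then $\dot Y_1=0$ and $\tau Y_1=Y_1$.
\end{prop}

\begin{proof}
The class $\dot Y_1$ is annihilated by $h(a)$. By \eqref{eq:hat},
\[
\dot Y_1(s)=\mu(s)\,\bigl(p_2^*a(s)-p_1^*a(s)\bigr)
\]
for a function $\mu$. If $\mu(0)=0$, then $\mu\equiv0$ by \ref{ss:generic}. In that case $Y_1(0)+Y_2(s)$ belongs to $|L|$, so it is symmetric by \eqref{eq:H0}. Its two parts lie in the disjoint symmetric sets $Z_{a(0)}$ and $Z_{a(s)}$, so $Y_1$ is symmetric. We now assume $\mu(0)\ne0$ and prove that $C=C'$.

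\emph{Step 1: a Hessian identity.} Write $JC=V/\Lambda$. Let $\vartheta$ be the even theta function of $\theta$. Multiply it by the exponential of a quadratic polynomial so that $\varphi=\log\vartheta$ vanishes to order at least four at $0$. For $\vartheta(e)\ne0$, put
\[
S_e(x,y)=S(x,y)\,\frac{\vartheta(x-y+e)}{\vartheta(x-y)\vartheta(e)}
=\frac1{x-y}+D\varphi(e)(x)+O(x-y).
\]
Fay's identity \cite[Corollary 2.12]{Fay}, minus its value at $e=0$, reads
\begin{equation}\label{eq:fay}
S_e(x,y)S_{-e}(x,y)=S(x,y)^2+D^2\varphi(e)(x,y).
\end{equation}
Also $S_{-e}(x,y)=-S_e(y,x)$.

The kernel $S_e$ is a section of $\sP_e(I)$, where $\sP_e=P\boxtimes P^{-1}$ and $P\in\Pic^0(C)$ corresponds to $\pm e$. It is the only section up to scalars, since $\sP_e\otimes(\theta\boxtimes\theta)$ has no cohomology. For $e\notin\Lambda$ we have $H^0(\sP_e)=H^1(\sP_e)=0$. So $S_e$ spans $H^0(I,L\otimes\sP_e)$.

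Take $e=\int_s^{s'}\mu(t)a(t)\,dt$ for small $s\ne s'$. Comparing classes, we find that the divisors of $S_{\pm e}$ on $I$ are
\begin{equation}\label{eq:divS}
Y_1(s')+Y_2(s)\quad\text{and}\quad Y_1(s)+Y_2(s').
\end{equation}
Their sum is $Z_{a(s)}+Z_{a(s')}$. By \eqref{eq:fay} and \eqref{eq:H0}, $D^2\varphi(e)$ is a nonzero multiple of $F(a(s),a(s'))$.

The same computation applies on $I'$ to the splitting with first part $p_2^*I'(a)-p_1^*a$, for which $\mu=1$. With $e'=\int_s^{s'}a(t)\,dt$, we obtain
\begin{equation}\label{eq:hess}
D^2\varphi(e)=\kappa(s,s')\,D^2\varphi'(e'),\qquad\kappa\ne0 .
\end{equation}

\emph{Step 2: $\mu$ and $\kappa$ are constant.} Put $\Psi=D\varphi(e)$ and $\Phi=D\varphi'(e')$. Then \eqref{eq:hess} gives $\Psi_s=\kappa\mu(s)\Phi_s$ and $\Psi_{s'}=\kappa\mu(s')\Phi_{s'}$. Hence
\begin{equation}\label{eq:closed}
\kappa\,(\mu(s)-\mu(s'))\,\Phi_{ss'}=\kappa_s\,\mu(s')\Phi_{s'}-\kappa_{s'}\,\mu(s)\Phi_s .
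\end{equation}
Write $a=a(s)$ and $\tilde a=a(s')$. The vectors $\Phi_s$ and $\Phi_{s'}$ are nonzero multiples of $F(a,\tilde a,a,\cdot)$ and $F(a,\tilde a,\tilde a,\cdot)$. They are independent, since $F(a,\tilde a)$ is non-degenerate by Lemma \ref{lem:polar}.

Suppose that $\mu$ is not constant. Fix $s$, and let $\partial=\partial/\partial s'$. Restricting \eqref{eq:closed} to $I'(a)$ gives
\[
h'(a)\,\partial h'(\tilde a)=\alpha\,h'(a)h'(\tilde a)+\beta\,h'(\tilde a)^2
\]
in the algebra $\sO_{I'(a)}$, with scalar functions $\alpha,\beta$. Here $h'(\tilde a)$ is a unit.

If $h'(a)$ is not a unit, then $\beta=0$, and $h'(a)h'(\tilde a)$ stays on a fixed line. So $F(a,a)$ has rank one. This contradicts Lemma \ref{lem:polar} (3), as $a\notin I'(a)$.

If $h'(a)$ is a unit, then $u=h'(a)/h'(\tilde a)$ satisfies $\partial u=-\alpha u-\beta$. So $u$ stays in the span of $1$ and an initial value. The formula $h'(\tilde a)=h'(a)/u$ then shows that the canonical image of $C'$ is rational. This is again a contradiction.

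Thus $\mu$ is constant, and \eqref{eq:closed} shows that $\kappa$ is constant. Rescale the identification of the two spaces $V$ so that $\mu=1$. Both $\Psi$ and $\Phi$ vanish for $s=s'$, so
\begin{equation}\label{eq:both}
D\varphi(e)=\kappa\,D\varphi'(e),\qquad D^2\varphi(e)=\kappa\,D^2\varphi'(e).
\end{equation}
By analytic continuation, these meromorphic identities hold for the abelian integral $e=\int_a^{\tilde a}$ along any path in $C'$.

\emph{Step 3: $\kappa=1$.} Let $\tilde a$ tend to a point $b\in I'(a)$, and put $\nu=\vartheta'(e)$. As $h^0(\theta'+a-b)=1$, the limit of $e$ is a smooth point of $\{\vartheta'=0\}$. So $\nu D\varphi'(e)\to\ell$ and $\nu^2D^2\varphi'(e)\to-\ell^2$ for some $\ell\ne0$. By \eqref{eq:fay} and \eqref{eq:both},
\[
\nu^2S_e(x,y)S_e(y,x)\longrightarrow\kappa\,\ell(x)\ell(y).
\]
Since $S_e$ is meromorphic in $\tilde a$, it follows that $\nu S_e$ has a finite limit $G$. The expansion of $S_e$ shows that $G$ is regular along $\Delta$, with $G(x,x)=\kappa\ell(x)$. Setting $y=x$ above gives $\kappa^2=\kappa$.

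\emph{Step 4: the lattices agree.} Continue $Y_1$ and $Y_2$ along a loop in $C'$ with period $w\in\Lambda'$. The new splitting again has $\mu=1$, so it also satisfies \eqref{eq:divS}. That formula determines $Y_1(s)$, as the part of a divisor of $S_{\pm e}$ that stays fixed when $s'$ varies. Hence $Y_1$ returns to itself, and $\sP_w|_I$ is trivial. By Lemma \ref{lem:pic}, $w\in\Lambda$.

By \eqref{eq:both}, $D\varphi$ and $D\varphi'$ have the same quasi-periods $\eta(w)\in V^*$ for $w\in\Lambda'$. The Riemann form is a universal multiple of $\eta(w_1)(w_2)-\eta(w_2)(w_1)$. So the two Riemann forms agree on $\Lambda'$. Both are unimodular, whence $\Lambda=\Lambda'$.

The identity of $V$ thus induces an isomorphism of principally polarized Jacobians. By the strong form of Torelli's theorem, it comes up to sign from an isomorphism of curves. Hence $C=C'$ in $\mP(V)$.
\end{proof}

\subsection{Bipartite orbits}

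\begin{lem}\label{lem:petri}
Suppose that $I$ is reduced and that its generic orbit has no triangle. If $\zeta\in H^1(\sO_I)$ satisfies $\tau^*\zeta=-\zeta$ and $\hat\zeta=0$, then $\zeta=0$.
\end{lem}

\begin{proof}
Let $z\in C$ be generic. The divisor of $h(z)$ is reduced. It consists of the points $(y,c)$ and $(c,y)$ with $z\sim y\sim c\ne z$. As $h(z)\zeta=0$, the class $\zeta\in H^0(\omega_I)^*$ is a combination of evaluations at these points, which we may take to be skew. Thus
\[
\hat\zeta(v)=\sum_{z\sim y\sim c\ne z}\zeta_{yc}\,h_{yc}(v)\,(y\otimes c-c\otimes y),
\]
and it suffices to show that all $\zeta_{yc}$ vanish. For $y\sim z$, define $v_y\in V$ by $h_{yz}(v_y)=0$ and
\[
h_{yc}(v_y)=h_{zy}(y)\,S(z,c)\,\partial_cS(y,c)\,\zeta_{yc}\qquad(c\ne z).
\]
The factors multiplying $\zeta_{yc}$ are nonzero.

Let $y_0\ne y_1$ be neighbours of $z$. By the second formula of Lemma \ref{lem:polar} (1),
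\[
0=\hat\zeta(v)(h_{zy_0},h_{zy_1})=F(y_0,y_1,v_{y_0}+v_{y_1},v)/S(y_0,y_1).
\]
For three distinct neighbours, the numbers $F(y_0,y_1,y_2,v_{y_i})$ therefore have zero pairwise sums, so they vanish. Hence $F(y_0,v_{y_0})$, restricted to $h_{zy_0}^\perp$, is diagonal in the basis $I(z)-y_0$. By \eqref{eq:polar} it is also diagonal in the basis $I(y_0)-z$.

Let $\partial z\in V$ be the derivative of the vector $z(s)$. Differentiating $F(z,y_0)=h_{zy_0}^2$ gives $F(y_0,\partial z)=-F(z,\partial y_0)$ on $h_{zy_0}^\perp$. So this form is also diagonal in both bases. It is non-degenerate, because $h_{y_0c}$ has a simple zero at $z$ for $c\ne z$. By Lemma \ref{lem:cliff} the two forms are proportional. This means that $v_{y_0}\equiv\mu_{y_0}\partial z$ modulo $z$, for a scalar $\mu_{y_0}$.

Now $F(y_0,y_1,z,\cdot)=0$, while $F(y_0,y_1,\partial z,c)\ne0$ for $c\in I(y_0)\setminus I(y_1)$. So $\mu_{y_0}+\mu_{y_1}=0$. As $g\ge3$, all $\mu_y$ vanish, and so do all $\zeta_{yc}$.
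\end{proof}

\begin{prop}\label{prop:bip}
If the generic orbit of $C$ or of $C'$ is bipartite, then $C=C'$.
\end{prop}

\begin{proof}
Suppose that it is bipartite for $C$. Partition the generic points of $C$ into white and black ones, with neighbours in different parts. For $a\in\Orb'$, let $Y_a$ be the part of $Z_a$ at the pairs $(x,y)$ with $x$ white. It is not symmetric. By Proposition \ref{prop:split}, it suffices to prove that $\dot Y_a\in V\oplus V$.

Restricting \eqref{eq:basic} to these pairs gives
\begin{equation}\label{eq:alt}
Y_a+Y_b=p_1^*E_{ab}^{\rm white}+p_2^*E_{ab}^{\rm black},
\qquad\text{so}\qquad \dot Y_a+\dot Y_b\in V\oplus V .
\end{equation}
This suffices if $\Orb'$ has an odd cycle. It also suffices if an edge $ab$ is multiple, since we can then differentiate in $a$ alone. Exchanging the roles of the curves, we are left with the case where both graphs are bipartite and both correspondences are reduced.

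Put $\zeta=\dot Y_a$. Since $Y_a+\tau Y_a\in|L|$, we have $\tau^*\zeta=-\zeta$. So $\hat\zeta$ takes values in $\wedge^2V$. We have $\hat\zeta(a)=0$. By \eqref{eq:alt} and \eqref{eq:hat}, $\hat\zeta(c)\in c\wedge V$ for every $c\in\Orb'$.

As $I'$ is reduced, no face $h'_{ab}$ contains $a$. So we may scale the basis $b_1,\dots,b_g$ given by $I'(a)$ so that $a=\sum b_j$. Let $\ell_i$ be the dual basis, and write
\[
\hat\zeta(b_j)=\sum_{i\ne j}\kappa_{ji}\,b_j\wedge b_i .
\]
The equation $\hat\zeta(a)=0$ says that $\kappa_{ji}=\kappa_{ij}$.

Contracting $\hat\zeta$ with $\ell_i$ gives an endomorphism of $\ell_i^\perp$. Every point of $\Orb'\cap\ell_i^\perp$ is an eigenvector, so it is a scalar by Lemma \ref{lem:cliff}. Thus $\kappa_{ji}$ is independent of $j$, and by symmetry all $\kappa_{ji}$ have one value $\kappa$. Therefore $\hat\zeta(v)=\kappa\,v\wedge a$. By \eqref{eq:hat} and Lemma \ref{lem:petri}, $\zeta=\kappa(p_2^*a-p_1^*a)$.
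\end{proof}

\subsection{The remaining orbits}

\begin{prop}\label{prop:rest}
Suppose that $C\ne C'$ and that $C'$ is not separated. Then $(C,\theta)$ is twisted. Moreover, for generic $a\in C'$, there is a rational $1$-form $\Omega$ with $h(a)^2=\Omega\boxtimes\Omega$ whose divisor is supported on one generic orbit.
\end{prop}

\begin{proof}
By Proposition \ref{prop:bip}, both generic orbits contain odd cycles. Let $\Omega$ be the alternating product of the faces along an odd closed walk at $a$. After scaling $\Omega$, we have $h(a)^2=\Omega\boxtimes\Omega$. Put $N_a=\frac12\dv\Omega$. Comparing sums over edges gives $N_a+N_b=E_{ab}$.

The set of orbits of $C$ meeting $Z_a$ does not depend on $a\in\Orb'$. Indeed, if $(x,y)\in Z_a$ and $b\sim a$, then $h'_{ab}$ vanishes at $x$ or $y$. So $F(x,b)$ or $F(y,b)$ is degenerate, and $Z_b$ meets the same orbit. We distinguish three cases.

\emph{Case 1: there are at least two such orbits.} Fix one of them. Let $Y_1(a)$ be the part of $Z_a$ on it and $Y_2(a)$ the rest. As $2Y_1(a)$ is a pull-back, Proposition \ref{prop:split} shows that the classes of the $Y_i(a(s))$ are constant. Splitting \eqref{eq:basic} by orbits gives effective divisors $E^i_{ab}$ with
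\begin{equation}\label{eq:parts}
Y_i(a(s))+Y_i(b(s'))=E^i_{ab}\boxplus E^i_{ab}\pmod{(s-s')^{n'(a,b)}} .
\end{equation}
Using \eqref{eq:H0}, define $v_a(s,\epsilon)\in V$ by
\[
\dv h(v_a)=Y_1(a(s))+Y_2(a(s+\epsilon)),\qquad v_a(s,0)=a(s).
\]
For small $\epsilon\ne0$, this divisor is not of the form $Z_{a(s')}$. So $[v_a(0,\epsilon)]\notin C'$.

Modulo $s^{n'(a,b)}$, the section $h(v_a(0,\epsilon))\,h(v_b(s,\epsilon))$ has divisor $E\boxplus E$ for a relative effective divisor $E$, by \eqref{eq:parts}. Lemma \ref{lem:pic} shows that $E$ is canonical, say $E=\dv\ell$. By \eqref{eq:polar} and \eqref{eq:H0}, $F(v_a,v_b)$ is a unit times $\ell^2$. Proposition \ref{prop:def} now shows that $C'$ is separated, a contradiction.

\emph{Case 2: there is one orbit $\Orb$, and the $N_a$ are integral.} Write $N_a=N^+-N^-$ with $N^\pm$ effective and disjoint. Put $Y=p_2^*N^+-p_1^*N^-$, so that $Z_a=Y+\tau Y$. At an edge $(x,y)$ with $N_a(x)<0$ we have $Y=Z_a$. Hence $Y$ is effective. By Proposition \ref{prop:split}, $Y=\tau Y$ and the class of $Y$ is constant.

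It follows that $|N_a|$ is a constant $c_a>0$ on $\Orb$. By Lemma \ref{lem:pot} (3) there is an $x$ with $N_a(x)=-c_a$. Since $N_a+N_b\ge0$, we get $c_b\ge c_a$ for $b\sim a$. By symmetry $c_b=c_a$. So $N_b(x)=c_a$, and $E_{ab}$ is divisible by two.

Now exchange the roles of the curves. The function $N'_x$ on $\Orb'$ attached to $h'(x)$ has the sum $\operatorname{ord}_xh'_{ab}$ over each edge $ab$. So $N'_x(a)=N_a(x)$ for all $a$. Lemma \ref{lem:pot} (2), applied at a vertex where $N'_x=-c_a$, shows that $I'$ is reduced. Thus \eqref{eq:parts} holds with $Y_1=Y_2=Y$ and $E^i_{ab}=\frac12E_{ab}$. The argument of Case 1 again gives a contradiction.

\emph{Case 3: there is one orbit $\Orb$, and $N_a(\Orb)\subset\frac12+\mZ$.} Then $\Orb$ is finite, and $N_a=\frac12\Orb+N_0$ with $N_0$ integral. The bundle $H=\theta(-N_0)$ satisfies $H^2\cong\sO_C(\Orb)$, because $2N_a$ is canonical. On $I_{\rm red}$ we have $Z_a=p_1^*(\Orb+N_0)+p_2^*N_0$, and this divisor has class $p_1^*\theta+p_2^*\theta$. Hence $p_1^*H\cong p_2^*H$, and $(C,\theta)$ is twisted.
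\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Part (2) is Proposition \ref{prop:sep}. Suppose that $C$ is not separated and that $C'$ has the same quartic. By (2), $C'$ is not separated either, so neither curve is hyperelliptic.

If $C$ is not twisted, Proposition \ref{prop:rest} gives $C=C'$ in $\mP(V)$. Then $\theta=\theta'$ by Lemma \ref{lem:polar} (3). This proves (1).

For (3), suppose that infinitely many canonical curves $C'\ne C$ have the quartic $F$. Take $k$ to be a field of definition for a countably infinite set of them. Fix a generic orbit $\Orb$ of $C$ and an edge $xy$ in it. The face $h_{xy}$ is not defined over $k$, so it contains a generic point $a$ of each $C'$. These points are distinct for distinct curves.

By Proposition \ref{prop:rest}, each $N_a$ is supported on the finite graph $\Orb$. Its sums over the edges are integers between $0$ and $\deg L=2g(g-1)$. These sums determine $N_a$, hence $Z_a$ by Lemma \ref{lem:pot} (1), and hence $a$. So there are only finitely many such points $a$, a contradiction.
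\end{proof}

\end{document}
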